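\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}
\newcommand{\ot}{\otimes}\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal P}\newcommand{\cA}{\mathcal A}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sK}{\mathsf K}\newcommand{\sC}{\mathsf C}\newcommand{\sB}{\mathsf B}
\newcommand{\Frob}{\mathcal{F}rob}\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Si}{\Sigma}\newcommand{\si}{\sigma}\newcommand{\ga}{\gamma}\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}\newcommand{\oL}{\overline L}
\newcommand{\pin}{\partial_{\mathrm{in}}}\newcommand{\pout}{\partial_{\mathrm{out}}}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Ver}\DeclareMathOperator{\Lk}{Lk}
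\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy

\title{Koszulness of integral and equivariant Frobenius properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campos, Merkulov and Willwacher proved that the Frobenius properad is Koszul in characteristic zero. We show that the underlying vanishing theorem holds over the integers: the Tor groups of the associated cobordism category vanish below the diagonal. In characteristic $p$ this gives Koszulness in genus at most $p-2$, and this range is sharp.

In characteristic zero we prove that the properad of $G$-equivariant Frobenius algebras is Koszul for every finite group $G$. The same holds for the properad of mapping class group coinvariants of every anomaly-free modular fusion category. The proof combines a spherical poset of subsurfaces with mixed Hodge theory.

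We also show that the equivariant theorem is false for infinite groups, and false for finite groups in every positive characteristic.
\end{abstract}
\maketitle

\section{\bf Introduction}

A commutative Frobenius algebra carries one operation for each connected oriented surface with incoming and outgoing boundary. These operations form the properad $\Frob$, whose Koszul dual governs involutive Lie bialgebras. Two-dimensional field theory provides many relatives of $\Frob$. Surfaces with principal $G$-bundles lead to the crossed Frobenius algebras of Turaev \cite{Tu}, and a modular functor \cite{BK} leads to the properad of its mapping class group coinvariants.

\smallskip

Koszul duality for properads is due to Vallette \cite{Va}. Markl and Voronov \cite{MaVo}, using an idea of Kontsevich, settled the case of Lie bialgebras. Campos, Merkulov and Willwacher \cite{CMW} then proved that $\Frob$, and hence its dual, is Koszul over a field of characteristic zero. Further examples remain scarce; see Khoroshkin \cite{Kh} for a survey and a recent criterion, which produces Koszul properads from genus-contractible dioperads. The Frobenius dioperad is not of that kind. Nor is Koszulness automatic for properads of surfaces, since it fails for non-commutative Frobenius algebras \cite{MV}. We know of no earlier integral or equivariant version of the theorem of \cite{CMW}. This paper proves both.

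\medskip

Our first main result (\S\ref{main1}) removes the hypothesis on the characteristic. Grade the cobordism category $\Cob$ associated with $\Frob$ by the weight $w=-\chi$. We prove that
\[
\Tor^{\Z[\Cob]}_i\big(\Z[\Cob]_0,\Z[\Cob]_0\big)\ \text{ vanishes in all weights } w>i.
\]
Over $\Q$ this is the theorem of \cite{CMW}, of which we obtain a short new proof. Over a field of characteristic $p$ the Tor groups are concentrated on the diagonal $i=w$ for connected surfaces of genus at most $p-2$. In genus $p-1$ classes appear above the diagonal, so vanishing below it is the most that can hold over $\Z$.

\medskip

Our second main result (\S\ref{main2}) says that \emph{the properad of coinvariants of any modular functor of Hodge type is Koszul}. The trivial modular functor gives $\Frob$. The theorem also covers the properad $\Frob_G$ for every finite group $G$ and, by results of Godfard \cite{Go1,Go2}, every anomaly-free modular fusion category. In particular all these properads are quadratic, and their minimal resolutions are given by the Koszul construction.

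The proof has two steps. In \S\ref{sec:sph} we show that the poset of ways of cutting a cobordism in two is a wedge of spheres of dimension $w-2$. This poset is analogous to the splitting complexes of Galatius, Kupers and Randal-Williams \cite{GKRW}, and we study it with arc complexes in the manner of Harer \cite{Ha}. In \S\ref{sec:hodge} we pass to coinvariants, which is not an exact operation, by a weight argument. The model for this step is Boggi's theorem \cite{Bo} on finite-index quotients of the curve complex, for which see Putman \cite{Pu}; compare also \cite{CGP}. Neither step uses \cite{CMW}.

\medskip

One would like a common generalization of the two results, valid for all groups and all coefficients. In \S\ref{sec:counter} we use hyperbolic 3-manifolds to show that there is none. The properad $\Frob_G$ is not Koszul over $\Q$ for a certain finitely presented $G$. For every prime $p$ there is a finite $G$ for which vanishing below the diagonal fails over $\F_p$.

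\medskip

{\bf Some notation}. Degrees are homological unless written as superscripts. For a finite set $S$, $\det S$ is the top exterior power of $\Z^S$, placed in degree $\#S$. A poset or category is identified with its nerve. Every space is $(-2)$-connected, non-empty spaces are $(-1)$-connected, and $\widetilde H_{-1}(\emptyset)=\Z$.

The graphs $\ga$ along which we compose are connected and directed, have labelled legs, and have no directed cycles. Each vertex has at least one input and one output. The vertex set is $\Ver\ga$. Two adjacent vertices $u\to v$ form an \emph{admissible pair} if no directed path from $u$ to $v$ passes through a third vertex. Contracting all the edges between them gives another such graph.

\section{\bf Properads of surfaces and their bar complexes}

\subsection{Cobordisms}
A \emph{cobordism} is a compact oriented surface $\Si$ with parametrized boundary $\pin\Si\sqcup\pout\Si$, such that \emph{every component meets both parts of the boundary}. Its \emph{weight} $w(\Si)=-\chi(\Si)$ is additive under gluing and vanishes only for unions of cylinders. We write $\Si_{g,m,n}$ for the connected cobordism of genus $g$ with $m$ outputs and $n$ inputs, and $\Mod(\Si)$ for the mapping class group relative to the boundary.

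\subsection{Properads over a semisimple algebra}
Let $\K$ be a field of characteristic zero and $R$ a finite-dimensional semisimple $\K$-algebra. Consider $\mathbb S$-bimodules $E$ with commuting actions of $R$, on the left at each output and on the right at each input. Let $\ga\langle E\rangle$ be the tensor product of copies of $E$ placed at the vertices of $\ga$, taken over $R$ along each internal edge. A (non-unital) \emph{properad over $R$} is such a bimodule $\cP$ with associative compositions $\ga\langle\cP\rangle\to\cP$. Its bar complex is
\[
\sB(\cP)=\bigoplus_\ga\big(\det\Ver\ga\ot\ga\langle\cP\rangle\big)_{\Aut\ga},
\]
with differential given by composing admissible pairs.

Suppose $\cP$ is graded by positive weights. It is \emph{Koszul} if, for each $w$, the weight $w$ part of $\sB(\cP)$ has homology only in degree $w$. For $R=\K$ this is equivalent to the usual definition: $\cP$ is quadratic on its weight one part, and the cobar construction of its Koszul dual resolves it \cite{Va}. For $R=\K^\Lambda$ we have $\Lambda$-coloured properads. The general case reduces to this one by extension of scalars and Morita equivalence.

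\subsection{Modular functors}\label{modfun}
A \emph{modular functor} $V$ over $R$ assigns to each connected cobordism $\Si$ of positive weight a finite-dimensional space $V(\Si)$, with actions of $R$ as above. The assignment is functorial for isotopy classes of diffeomorphisms of cobordisms. Whenever $\Si$ is glued from pieces $\Si_v$ along a graph $\ga$, we are given an isomorphism $\ga\langle V\rangle\cong V(\Si)$, which is natural and compatible with iterated gluing. The spaces
\[
\cP_V(m,n)=\bigoplus_{g} V(\Si_{g,m,n})_{\Mod(\Si_{g,m,n})},\qquad 2g-2+m+n>0,
\]
then form a weight graded properad over $R$. There are three main examples.

\begin{enumerate}
\item For $R=\K$ and $V=\K$ we get $\Frob$. (In \cite{CMW} the coproduct has degree $2$; this only regrades the bar complex.)
\item Let $G$ be a finite group. Let $\Bun_G(\Si)$ be the set of isomorphism classes of \emph{framed} principal $G$-bundles, that is, bundles with a chosen point over the base point of each boundary circle. Put $V(\Si)=\K[\Bun_G(\Si)]$, and let $R$ be the algebra of the groupoid $G/\!/G$ of bundles on a circle. A bundle on $\Si$ is a family of bundles on the pieces with matching holonomies, modulo changes of framing along the cuts. This gives the gluing isomorphisms. We write $\Frob_G=\cP_V$. Its algebras are the non-unital, non-counital version of the crossed Frobenius algebras of \cite{Tu}.
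\item Take a modular fusion category over $\C$, with set of simple objects $\Lambda$. Assume it is anomaly-free, so that its mapping class group representations are linear rather than projective. Drinfeld centres of spherical fusion categories are examples. The sum of its conformal blocks over all boundary labels is a modular functor over $\C^\Lambda$ \cite{BK}.
\end{enumerate}

\subsection{The complex of cut systems}
Let $\Si$ be connected of weight $w>0$. A \emph{cut system} $\si$ is an isotopy class of a family, possibly empty, of disjoint co-oriented simple closed curves which exhibits $\Si$ as glued from connected cobordisms of positive weight along a graph $\ga_\si$. The curves are then essential, non-peripheral and pairwise non-isotopic, so they form a multicurve $|\si|$. Put
\[
\sK(\Si)=\bigoplus_\si\det\Ver\ga_\si .
\]
The differential is the sum, over admissible pairs $u\to v$, of the maps $u\wedge v\wedge\omega\mapsto[uv]\wedge\omega$ which erase all the curves between $u$ and $v$. This is a complex of $\Mod(\Si)$-modules in degrees $1,\dots,w$.

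\begin{lemma}\label{bar}
We have $\sB(\cP_V)=\bigoplus_{\Si}\big(\sK(\Si)\ot V(\Si)\big)_{\Mod(\Si)}$, where $\Si$ runs over the $\Si_{g,m,n}$ of positive weight.
\end{lemma}

\begin{proof}
By the classification of surfaces, orbits of cut systems correspond to isomorphism classes of graphs $\ga$ whose vertices are labelled by genera. The stabilizer of $\si$ is an extension of the automorphism group of the labelled graph by the image of $\prod_v\Mod(\Si_v)$. Apply the gluing isomorphism and take coinvariants in two stages. The orbit of $\si$ then contributes exactly the summand of $\sB(\cP_V)$ indexed by this labelled graph. The differentials agree because gluing is associative.
\end{proof}

\subsection{The poset of subsurfaces}\label{poset}
Now let $\Si$ be any cobordism without cylinder components, and give it a hyperbolic metric with geodesic boundary. A \emph{subsurface} $S$ is a union of closures of components of the complement of a geodesic multicurve. We write $S'$ for the closure of $\Si\setminus S$.

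Let $L(\Si)$ be the poset of subsurfaces $S$ such that every component of $S$ meets $\pin\Si$ and every component of $S'$ meets $\pout\Si$. Both $S$ and $S'$ are then cobordisms, their common boundary being outgoing for $S$. The weight is strictly increasing on $L(\Si)$. Put $\oL(\Si)=L(\Si)\setminus\{\emptyset,\Si\}$.

For $T\subset S$, the components of $\overline{S\setminus T}$ missing $\pout S$ are exactly the components of $T'$ missing $\pout\Si$. This observation and its mirror image give
\begin{equation}\label{intervals}
L(\Si)_{\le S}=L(S),\qquad L(\Si)_{\ge S}\cong L(S').
\end{equation}

Let $\sC_k(\Si)$ be freely generated by the chains $\emptyset=S_0<\dots<S_k=\Si$, with differential $\sum_{0<i<k}(-1)^{i-1}d_i$, where $d_i$ omits $S_i$. Thus $H_k(\sC(\Si))=\widetilde H_{k-2}(\oL(\Si))$. The next lemma is the levelization of \cite{Fr,Va}, carried out before taking coinvariants.

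\begin{lemma}\label{level}
For connected $\Si$ there is an equivariant quasi-isomorphism $\sK(\Si)\to\sC(\Si)$. It remains a quasi-isomorphism after applying $(-\ot V)_{\Mod(\Si)}$, for any representation $V$ over a field in which the orders of all the groups $\Aut\ga_\si$ are invertible.
\end{lemma}

\begin{proof}
The frontiers of the $S_i$ form a cut system. So a chain is the same as a cut system $\si$ with a surjection $h:\Ver\ga_\si\to\{1,\dots,k\}$ that increases strictly along edges. Send a generator of $\det\Ver\ga_\si$ to the sum of all pairs $(\si,h)$ with $h$ bijective, each with the sign of the ordering $h$. In the boundary of this sum, the terms that merge two non-adjacent vertices cancel in pairs. The other terms give the images of the admissible contractions. Hence we have a chain map.

Filter both sides by the number of curves. The graded piece of $\sC(\Si)$ at $\si$ is the Borel--Moore cellular complex of the open convex cone
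\[
\{x\in\R^{\Ver\ga_\si}: x_u<x_v\text{ for every edge }u\to v\},
\]
subdivided by the hyperplanes $x_u=x_v$. Its homology is $\det\Ver\ga_\si$, generated by the sum of the chambers. This proves the first claim. The stabilizer of $\si$ acts on this piece through $\Aut\ga_\si$. Over a field as in the statement, the map of graded pieces is therefore an equivariant homotopy equivalence, which gives the second claim.
\end{proof}

\section{\bf The Frobenius properad over the integers}\label{sec:int}

\subsection{The cobordism category}\label{cob}
Coinvariants of finite groups are not exact over $\Z$, so we work with Tor groups rather than with $\sB(\Frob)$. Let $\Cob$ be the category whose objects are finite sets and whose morphisms $I\to J$ are diffeomorphism classes of cobordisms with inputs $I$ and outputs $J$. Its linearization $A=\Z[\Cob]$ is the prop generated by $\Frob$. It splits by weight as $A_0\oplus A_+$, where $A_0$ is spanned by the bijections.

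An \emph{$A$-module} is a functor from $\Cob$ to weight graded abelian groups, on which a cobordism of weight $w$ raises weights by $w$. We put
\[
T_i(M)=\bigoplus_J\Tor^A_i\big(A_0(-,J),M\big),
\]
where $J$ runs over the sets $\{1,\dots,m\}$, and we denote its weight $w$ part by $T_i(M)_w$.

For a morphism $\Si$ of positive weight, let $F(\Si)$ be the category of its factorizations into two morphisms of positive weight. In positive weights we have
\begin{equation}\label{fact}
\Tor_i^A\big(A_0(-,J),A_0(I,-)\big)=\bigoplus_{\Si:I\to J}\widetilde H_{i-2}(F(\Si)).
\end{equation}
Indeed, write $A_0=A/A_+$ in both variables. The two-sided bar constructions of $A$ and $A_+$ are chain complexes of categories of factorizations. These categories have an initial or a terminal object unless both factors are required to have positive weight.

\subsection{Auxiliary modules}
Let $\Theta$ be a simple undirected graph with vertex set $I$. Let $M_\Theta$ be the quotient of $A(I,-)$ by the span of the cobordisms in which some component contains two inputs that are not adjacent in $\Theta$. This span is a submodule. We shall only need unions of paths. They play the role of the algebras with relations $x_ix_{i+1}=x_{i+1}x_i$ in \cite[\S2]{CMW}.

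\begin{lemma}\label{clique}
We have $T_i(M_\Theta)_w=0$ for $i\ne w$.
\end{lemma}

\begin{proof}
The genus zero cobordisms with one output in each component form the category of surjections. Let $D\subset A$ be its linearization; a surjection $I\to J$ has weight $\#I-\#J$. Precomposing a cobordism with a surjection changes neither the partition of its outputs into components nor the genera. So $A(-,J)$, as a right $D$-module, is a sum of representable modules $D(-,K)$. There is one summand for each partition of $J$, with set of blocks $K$, and each choice of genera. It follows that $\Tor^A(A_0,A\ot_DM)=\Tor^D(D_0,M)$ for every $D$-module $M$.

Now $M_\Theta=A\ot_D(D(I,-)/Z)$, where $Z$ is spanned by the surjections having a fibre that is not a clique of $\Theta$. Surjections out of $I$, up to isomorphism, form the lattice of partitions of $I$. Let $\cZ$ be the subposet of partitions with a block that is not a clique. As in \eqref{fact}, for $i\ge1$,
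\[
\Tor_i^D\big(D_0(-,J),D(I,-)/Z\big)=\Tor^D_{i-1}\big(D_0(-,J),Z\big)=\bigoplus_{\pi:I\to J,\ \pi\in\cZ}\widetilde H_{i-2}(\cZ_{<\pi}),
\]
while $\Tor_0$ lies in weight zero.

Let $\Theta^c$ be the complementary graph. Let $\pi^\circ\le\pi$ be obtained by splitting each block of $\pi$ into the connected components of the subgraph of $\Theta^c$ induced on it. The map $\pi\mapsto\pi^\circ$ is monotone and idempotent. Its image is the lattice of flats of the graphic matroid of $\Theta^c$, in which the rank is the weight. Moreover $\pi\in\cZ$ if and only if $\pi^\circ$ is not the discrete partition $\hat0$.

Hence $\cZ_{<\pi}$ deformation retracts onto the poset of flats $y$ with $\hat0<y\le\pi^\circ$ and $y\ne\pi$. If $\pi^\circ\ne\pi$, this poset has a greatest element. Otherwise it is the open interval $(\hat0,\pi)$ of a geometric lattice. By Folkman's theorem \cite{Fo} its reduced homology then lies in degree $\operatorname{rank}\pi-2$.
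\end{proof}

\subsection{An auxiliary complex}
Fix an ordered finite set $I$. For $N\in\Z_{>0}^I$ let $\Theta_N$ be the disjoint union of paths with $N_x$ vertices, $x\in I$. Order its edges lexicographically. Contracting an edge $e$ gives a graph $\Theta_{N'}$ of the same kind. Let $\Delta_e$ be the cobordism from the vertices of $\Theta_{N'}$ to those of $\Theta_N$ which consists of cylinders and one pair of pants, going from the contracted vertex to the two ends of $e$. Put
\[
M_\bullet=\bigoplus_NM_{\Theta_N},\qquad df=\sum_e(-1)^{\text{position of }e}\,f\circ\Delta_e .
\]
Here $M_{\Theta_N}$ is placed in degree equal to the number of edges of $\Theta_N$, and its weights are raised by the same number.

\begin{proposition}\label{resolution}
$M_\bullet$ is a complex of $A$-modules. The module $H_j(M_\bullet)$ is concentrated in weight $j$, and $H_0(M_\bullet)=A_0(I,-)$.
\end{proposition}

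\begin{proof}
On the free modules the formula for $d$ squares to zero, by coassociativity. Let us check that it descends to the quotients. Suppose that non-adjacent inputs $a,b$ lie in one component of $f$. Then $f$ factors through the product $\mu_{ab}$ of these inputs. The images of $a$ and $b$ in $\Theta_N/e$ remain non-adjacent, unless $a,b$ have a common neighbour $c$ and $e$ is $ac$ or $cb$. These two terms have opposite signs. They cancel because $\mu_{ab}\Delta_{ac}=\mu_{ab}\Delta_{cb}$, which is the Frobenius relation.

The group $M_{\Theta_N}(J)$ has a basis of cobordisms in which each component has either one input or two adjacent inputs. In particular each component lies over a single $x\in I$. So $M_\bullet(J)$ is the sum, over surjections $J\to I$, of tensor products of the complexes for a single input. The homology of the latter will turn out to be free, so we may assume $\#I=1$.

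A basis element is now an ordered partition $J=J_1\sqcup\dots\sqcup J_r$ into non-empty blocks. Each block carries a pair $(t,a)$, where $t\in\{1,2\}$ is its number of inputs and $a\ge0$ is its genus. The differential has two kinds of terms. An edge inside a block changes $(2,a)$ into $(1,a+1)$. An edge between consecutive blocks merges them into one block labelled $(t+t'-1,a+a')$; the result is zero if $t=t'=2$.

Filter by $r$. Only terms of the first kind survive in the associated graded complex. Its homology is spanned by the ordered partitions with all labels equal to $(1,0)$. The next differential merges consecutive blocks. So the next page is the Borel--Moore cellular complex of $\R^J$, subdivided by the hyperplanes $x_u=x_v$. Its homology is $\Z$, located at $r=\#J$. The cobordisms occurring there are unions of cylinders, so this class has degree and weight both equal to $\#J-1$.

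Finally, the weight zero part of $M_\bullet$ is $A_0(I,-)$, placed in degree zero.
\end{proof}

\subsection{First Main Theorem}\label{main1}
{\em For every finite set $I$ and all $i<w$ we have $T_i(A_0(I,-))_w=0$. Equivalently, $\widetilde H_j(F(\Si);\Z)=0$ for every morphism $\Si$ of weight $w>0$ and all $j<w-2$.}

\begin{proof}
We use induction on $w$, for all $I$ at once. The case $w=0$ is empty.

Let $j\ge1$ and put $H_j=H_j(M_\bullet)$. This module is concentrated in weight $j$, so $A_+$ acts on it by zero. It therefore has a resolution by sums of modules $A_0(K,-)$ placed in weight $j$. By induction, $T_i(H_j)_w=0$ whenever $i<w-j$.

By Lemma \ref{clique}, the weight $w$ part of the hyper-Tor of $M_\bullet$ is concentrated in degree $w$. It is the abutment of a spectral sequence with $E^2_{ij}=T_i(H_j)_w$. We have just seen that $E^2_{ij}=0$ if $j\ge1$ and $i+j<w$. So for $i<w$ the group $E^2_{i0}=T_i(A_0(I,-))_w$ survives to $E^\infty$, and must vanish.
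\end{proof}

\subsection{Coefficients in a field}\label{field}
For connected $\Si$ and any field $\Bbbk$, the $\Si$-summand of the bar complex of $\Frob$ is $(\sK(\Si)\ot\Bbbk)_{\Mod(\Si)}$.

\begin{corollary}\label{charp}
Let $\Si$ be connected of genus $g$ and weight $w>0$, and let $\Bbbk$ have characteristic $p$.
\begin{enumerate}
\item If $p=0$ or $g\le p-2$, then $\widetilde H_{i-2}(F(\Si);\Bbbk)$ is the $i$-th homology of the $\Si$-summand of the bar complex of $\Frob$. It vanishes for $i\ne w$.
\item If $p>0$ and $\Si=\Si_{p-1,1,1}$, then $\widetilde H_{i-2}(F(\Si);\Bbbk)\ne0$ for infinitely many $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Filter the nerve of $F(\Si)$ by the number of non-invertible arrows. A factorization into $k$ morphisms of positive weight is a genus-labelled graph $\ga$ with a level function $h$ onto $\{1,\dots,k\}$, as in Lemma \ref{level}. We get a spectral sequence
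\begin{equation}\label{ss}
E^1_{kq}=\bigoplus_{(\ga,h)}H_q(\Aut(\ga,h);\Bbbk)\ \Longrightarrow\ \widetilde H_{k+q-2}(F(\Si);\Bbbk),
\end{equation}
whose bottom row is $(\sC(\Si)\ot\Bbbk)_{\Mod(\Si)}$.

An automorphism of $\ga$ fixes the legs. If it acts trivially on $H_1(\ga;\Q)$, then, having finite order, it also acts trivially on homology relative to the ends of the legs. It therefore preserves every directed path from an input to an output. Every edge lies on such a path, so the automorphism is the identity. Consequently an automorphism of prime order $p$ forces $p-1\le b_1(\ga)\le g$.

In case (1), then, only the bottom row of \eqref{ss} is non-zero, and Lemma \ref{level} identifies its homology with that of the bar complex. This vanishes above degree $w$ trivially, and below degree $w$ by the First Main Theorem.

In case (2), let $t$ be an automorphism of $\ga$ of order $p$. Then $b_1(\ga)=p-1$, all vertices have genus zero, and $t$ has no non-zero invariants in $H_1(\ga;\Q)$. So $\ga/t$ is a tree with one input and one output, that is, a directed path. A vertex moved by $t$ would be bivalent, which is impossible in genus zero. It follows that $\ga$ consists of two vertices joined by $p$ edges. Thus for $i>w$ the abutment of \eqref{ss} in degree $i$ is $H_{i-2}(\mathbb S_p;\Bbbk)$, which is non-zero infinitely often.
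\end{proof}

For $p=0$ we recover the Koszulness of $\Frob$ and, by duality, the Main Theorem of \cite{CMW} on involutive Lie bialgebras.

\begin{remark}
For $g\ge p-1$ the underived complex $(\sK(\Si)\ot\F_p)_{\Mod(\Si)}$ need not compute Tor. We do not determine its homology.
\end{remark}

\section{\bf The poset of subsurfaces is spherical}\label{sec:sph}

\subsection{Independent simplices}
Let $Y$ be a finite-dimensional simplicial complex whose vertices are labelled by vectors in a vector space. Let $r(\al)$ be the dimension of the span of the labels of a simplex $\al$. The simplices whose labels form a linearly independent family make up a subcomplex $Y^{\mathrm{ind}}$. The proof of the next lemma is an instance of the bad simplex method described in \cite{HV}.

\begin{lemma}\label{matroid}
Suppose that $\Lk\al$ is $(w-r(\al)-2)$-connected for every simplex $\al$, including $\al=\emptyset$. Then $Y^{\mathrm{ind}}$ is $(w-2)$-connected.
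\end{lemma}

\begin{proof}
We use induction on $\dim Y$. Let $c(\al)\subset\al$ be the set of vertices that occur in some linear relation among the labels of $\al$. Filter $Y$ by the subcomplexes $Y_k=\{\al:\#c(\al)\le k\}$, so that $Y_0=Y^{\mathrm{ind}}$.

Let $\tau=c(\tau)$ have $k\ge1$ vertices. The simplices $\al$ with $c(\al)=\tau$ are the unions $\tau\cup\beta$, where $\beta$ is empty or lies in the subcomplex $Z_\tau\subset\Lk\tau$ of simplices independent modulo the span of $\tau$. So $Y_k$ is obtained from $Y_{k-1}$ by attaching the contractible complexes $\tau*Z_\tau$ along $\p\tau*Z_\tau$.

By induction, applied to $\Lk\tau$ with labels in the quotient space, $Z_\tau$ is $(w-r(\tau)-2)$-connected. Since $k-1\ge r(\tau)$, its $(k-1)$-fold suspension $\p\tau*Z_\tau$ is $(w-2)$-connected. Hence the pair $(Y,Y_0)$ is $(w-1)$-connected. As $Y$ is $(w-2)$-connected, so is $Y_0$.
\end{proof}

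\subsection{An auxiliary arc complex}
Consider a compact connected oriented surface with $q>0$ marked points on its boundary. The simplices of its \emph{arc complex} are the systems of pairwise non-isotopic essential arcs which end at marked points and have disjoint interiors. We use the following theorem of Harer and Hatcher (\cite{Hat}; see also \cite[Theorem 4.1]{Wa}).

\smallskip
{\em The arc complex is contractible, unless the surface is a disc, or an annulus with all marked points on one boundary circle. In these cases it is $(q-5)$-connected and $(q-3)$-connected respectively.}
\smallskip

In the two exceptional cases a maximal system has $q-3$, respectively $q-1$, arcs. So the arc complex is always $(s-2)$-connected, where $s$ is the size of a maximal system. Taking joins, the same holds for a disconnected surface with marked points on every component.

Let $\Si$ be a cobordism of weight $w$ without cylinder components. Mark one point on each incoming circle. Label every arc by its class in $H_1(\Si,\pin\Si;\F_2)$, a space of dimension $w$. Let $B(\Si)$ be the complex of independent arc systems.

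\begin{proposition}\label{arcs}
The complex $B(\Si)$ is $(w-2)$-connected. An arc system $\al$ belongs to it if and only if every component of $\Si\setminus\al$ meets $\pout\Si$.
\end{proposition}

\begin{proof}
A maximal system cuts $\Si$ into discs and collars of outgoing circles, so its labels span $H_1(\Si,\pin\Si;\F_2)$. Thus at least $w-r(\al)$ arcs must be added to a system $\al$ to make it maximal. The link of $\al$ is the arc complex of $\Si$ cut along $\al$, and is therefore $(w-r(\al)-2)$-connected. Now Lemma \ref{matroid} applies.

By the exact sequence of a triple, the space of relations among the labels of $\al$ is $H_2(\Si,\pin\Si\cup\al;\F_2)$. This space has a basis indexed by the components of $\Si\setminus\al$ that miss $\pout\Si$.
\end{proof}

\subsection{Theorem}\label{spherical}
{\em Let $\Si$ be a cobordism of weight $w>0$ without cylinder components. Then $\oL(\Si)$ is homotopy equivalent to a wedge of spheres of dimension $w-2$. In particular, for connected $\Si$ the integral homology of $\sK(\Si)$ is concentrated in degree $w$.}

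\begin{proof}
The poset has dimension at most $w-2$, so we must show that it is $(w-3)$-connected. We use induction on $w$ and a fibre argument of Quillen \cite{Qu}.

Let $P$ be the poset of non-empty simplices of $B(\Si)$ with fewer than $w$ arcs. It is the face poset of the $(w-2)$-skeleton, so it is $(w-3)$-connected by Proposition \ref{arcs}.

For $\al\in P$ take a regular neighbourhood of $\pin\Si\cup\al$. It has Euler characteristic $-\#\al$, each of its components meets $\pin\Si$, and each complementary component meets $\pout\Si$. Discard its annular components, absorb the annular components of its complement, and make the boundary geodesic. The result is an element $N(\al)\in\oL(\Si)$ of weight $\#\al$, and $N$ is monotone.

For $S\in\oL(\Si)$, we have $N(\al)\subset S$ if and only if $\al$ can be isotoped into $S$. Since $S$ has geodesic boundary, arc systems in $S$ are isotopic in $S$ as soon as they are isotopic in $\Si$. The map $H_1(S,\pin S;\F_2)\to H_1(\Si,\pin\Si;\F_2)$ is injective, because every component of $S'$ meets $\pout\Si$. Hence $\{\al:N(\al)\subset S\}$ is the face poset of $B(S)$.

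Order the set $P\sqcup\oL(\Si)$ by adding the relations $\al<S$ whenever $N(\al)\subset S$. This poset deformation retracts onto $\oL(\Si)$. Build it up from $P$ by adding the elements $S$ in order of decreasing weight. By \eqref{intervals}, an element $S$ of weight $r$ is attached as a cone over $B(S)*\oL(S')$. The first factor is $(r-2)$-connected by Proposition \ref{arcs}. The second is $(w-r-3)$-connected by induction. So the join is $(w-3)$-connected, and attaching these cones preserves $(w-3)$-connectivity.

The last assertion follows from Lemma \ref{level}.
\end{proof}

\section{\bf Koszulness of the properads of modular functors}\label{sec:hodge}

\subsection{Representations of Hodge type}\label{hodgetype}
Let $\Si=\Si_{g,m,n}$ have weight $w>0$. Let $\Ga$ be the quotient of $\Mod(\Si)$ by the boundary twists. It is the orbifold fundamental group of $\mathcal M_{g,m+n}$, and it acts on $\sK=\sK(\Si)$.

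For $N\ge1$ let $X$ be the compact complex orbifold obtained from $\overline{\mathcal M}_{g,m+n}$ by extracting an $N$-th root of each local branch of the boundary \cite{Ch}. Let $D\subset X$ be its boundary and $j:X\setminus D\to X$ the inclusion.

Near a point where a multicurve $\nu$ is pinched, $X$ has a chart with coordinates $z_c$ for $c\in\nu$, together with some others, in which $D=\{\prod z_c=0\}$. The group of the chart is the stabilizer in $\Ga$ of the marked nodal curve, modulo the $N$-th powers of the twists about $\nu$. So a representation of $\Ga$ that kills the $N$-th powers of all Dehn twists defines a local system on $X$. The orbifold $X$ is K\"ahler; see Appendix \ref{app}.

We say that a finite-dimensional complex representation of $\Mod(\Si)$ is \emph{of Hodge type} if, for some $N$, its coinvariants under the boundary twists define a local system on $X$ which underlies a polarizable complex variation of Hodge structure. Unitary representations in which Dehn twists have finite order are of Hodge type, with trivial Hodge decomposition. This includes all representations with finite image. A modular functor over $\C$ is of Hodge type if all the $V(\Si)$ are.

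\begin{theorem}\label{coinv}
If $V$ is of Hodge type, then $(\sK(\Si)\ot V)_{\Mod(\Si)}$ has homology only in degree $w$.
\end{theorem}

\begin{proof}
Take coinvariants under the boundary twists, dualize, and pass to the underlying real local system. We are reduced to the following claim. If $V$ is a polarizable real variation of Hodge structure of weight zero on $X$, then $H^k(\Hom_\Ga(\sK,V))=0$ for $k<w$.

\medskip
{\em Step 1: A complex of sheaves}.
In a chart as above, put $D_\mu=\{z_c=0\text{ for }c\in\mu\}$ for $\mu\subset\nu$. Define
\[
\cA^i=\bigoplus_{\si}\Hom(\det\Ver\ga_\si,V)\ot\R_{D_{|\si|}},
\]
where $\si$ runs over the cut systems with $i$ pieces and $|\si|\subset\nu$. The differential of $\sK$ only erases curves. Its transpose, combined with restriction to smaller strata, therefore makes $\cA$ a complex. The construction is equivariant and compatible with changes of chart. So it defines a bounded complex of sheaves on $X$.

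\medskip
{\em Step 2: A vanishing statement}.
The real oriented blow-up of $X$ along $D$ is the orbifold $[\widehat T/\Ga]$, where $\widehat T$ is Harvey's bordification of Teichm\"uller space \cite{Hv}, \cite[Ch.~XV]{ACG}. The space $\widehat T$ is a manifold with corners. Its closed faces $\widehat T_\mu$ are indexed by the multicurves $\mu$, with $\widehat T_\emptyset=\widehat T$, and they are all contractible. The blow-down map $b:[\widehat T/\Ga]\to X$ is proper with connected fibres. The faces $\widehat T_\mu$ are the preimages of the strata $D_\mu$, and $Rb_*\R=Rj_*\R$.

Thus $b^{-1}\cA$ is the equivariant complex on $\widehat T$ given by the locally finite sum
\[
\bigoplus_\si\Hom(\det\Ver\ga_\si,V)\ot\R_{\widehat T_{|\si|}}
\]
over all cut systems. Since the faces are contractible, its derived global sections on $\widehat T$ are $\Hom(\sK,V)$. We obtain an isomorphism of complexes
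\begin{equation}\label{sections}
H^0(X,\cA^\bullet)=\Hom_\Ga(\sK,V).
\end{equation}
By the projection formula we also obtain a spectral sequence
\[
H^s\big(\Ga;H^t(\Hom(\sK,V))\big)\Longrightarrow\mathbb H^{s+t}([\widehat T/\Ga],b^{-1}\cA)=\mathbb H^{s+t}(X,\cA\ot Rj_*\R).
\]
Theorem \ref{spherical} now gives
\begin{equation}\label{vanish}
\mathbb H^k(X,\cA\ot Rj_*\R)=0\qquad\text{for }k<w.
\end{equation}

\medskip
{\em Step 3: A mixed Hodge complex}.
Filter $\cA\ot Rj_*\R$ by
\[
W_l=\bigoplus_i\cA^i[-i]\ot\tau_{\le l+i}Rj_*\R .
\]
The differential of $\cA$ lowers $W$, so it vanishes on the graded pieces. In a chart, $R^rj_*\R$ is the sum of the constant sheaves on the strata $D_\mu$ with $\#\mu=r$.

Let $X_{i,r}$ be the orbifold whose charts are the disjoint unions of the strata $D_{|\si|\cup\mu}$, over the pairs $(\si,\mu)$ with $\si$ as in Step 1 and $\mu\subset\nu$ of size $r$. It is compact and immersed in $X$, hence K\"ahler. We find
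\begin{equation}\label{E1}
\mathbb H^k(X,\gr^W_l)=\bigoplus_{r-i=l}H^{k-i-r}(X_{i,r};V^\pm)(-r),
\end{equation}
where $V^\pm$ is the pull-back of $V$ twisted by a local system of signs.

A de Rham model is obtained by replacing each $\R_{D_{|\si|}}\ot Rj_*\R$ by
\[
\Omega^\bullet_X(\log D)\ot_{\mathcal O_X}\mathcal O_{D_{|\si|}} .
\]
This is a quotient complex of $\Omega_X^\bullet(\log D)$, since $dz_c=z_c\,d\log z_c$. Filter it by the number of logarithmic factors. Taking residues identifies its $r$-th graded piece with $\bigoplus_{\#\mu=r}\Omega^\bullet_{D_{|\si|\cup\mu}}[-r]$.

The usual filtered quasi-isomorphism between $(Rj_*\C,\tau)$ and $\Omega^\bullet_X(\log D)$ \cite[II, 3.1.8]{De}, followed by the quotient maps, compares the two models. It is a quasi-isomorphism on $\gr^W$, because on both sides the graded pieces resolve the same local systems on the $X_{i,r}$.

Give the de Rham model the filtration $F$ obtained by tensoring the Hodge filtration of $V$ with the filtration by form degree. It is a filtration by subcomplexes, by Griffiths transversality. On $\gr^W$ it induces the Hodge filtrations of the de Rham complexes of $V^\pm(-r)$ on the $X_{i,r}$.

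By Deligne's theorem \cite[\S2]{Zu}, the $q$-th cohomology of a compact K\"ahler manifold with coefficients in a polarizable variation of weight zero is pure of weight $q$, and its Hodge spectral sequence degenerates. The proof consists of local K\"ahler identities and harmonic theory, so it applies to compact K\"ahler orbifolds \cite{Ba}. Hence the summand $H^q(X_{i,r};V^\pm)(-r)$ of \eqref{E1} is pure of weight $q+2r=k+l$. In other words, we have a real mixed Hodge complex.

\medskip
{\em Step 4: The lowest weight}.
The spectral sequence of $W$ degenerates at $E_2$ \cite[III, 8.1.9]{De}, and its first differential preserves weights. A summand of \eqref{E1} has weight zero only if $q=r=0$. So the weight zero row of $E_1$ is the complex $H^0(X,\cA^\bullet)$. By \eqref{sections}, $H^k(\Hom_\Ga(\sK,V))$ is therefore a subquotient of $\mathbb H^k(X,\cA\ot Rj_*\R)$. It vanishes for $k<w$ by \eqref{vanish}.
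\end{proof}

\subsection{Second Main Theorem}\label{main2}
{\em The properad $\cP_V$ is Koszul for every modular functor $V$ of Hodge type. In particular:
\begin{enumerate}
\item for every finite group $G$, the properad $\Frob_G$ is Koszul over every field of characteristic zero;
\item the properad of coinvariants of every anomaly-free modular fusion category over $\C$ is Koszul.
\end{enumerate}}

\begin{proof}
The first assertion follows from Lemma \ref{bar} and Theorem \ref{coinv}.

In case (1) the mapping class groups permute the finite sets $\Bun_G(\Si)$, so $V$ is of Hodge type. The bar complex is defined over $\Q$, so the result over $\C$ implies it over every field of characteristic zero.

In case (2) we use Godfard's theorem (\cite{Go1} together with \cite[\S1.3]{Go2}). It says that the conformal blocks of any modular fusion category are local systems on certain finite gerbes over $X$, for suitable $N$, and that they underlie polarized variations of Hodge structure there. The bands of these gerbes act through the anomaly and the boundary twists, and the latter act on each block by scalars. In the anomaly-free case, the coinvariants under the boundary twists are thus the sum of the blocks on which the bands act trivially. These descend to $X$, so $V$ is of Hodge type.
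\end{proof}

\begin{remark}
Applying Theorem \ref{coinv} and Lemma \ref{level} to permutation representations gives a directed analogue of Boggi's theorem. For every subgroup $\Ga'$ of finite index in $\Ga$, the quotient $\oL(\Si)/\Ga'$ has reduced rational homology only in degree $w-2$. We do not know whether the Second Main Theorem holds for all modular functors in the weak sense of \S\ref{modfun}.
\end{remark}

\section{\bf Infinite groups and positive characteristic}\label{sec:counter}

In this section $\Si=\Si_{2,1,1}$, so that $w=4$. For any group $G$ and any field $\Bbbk$, the $\Si$-summand of the bar complex of $\Frob_G$ is
\[
\sB_G(\Bbbk)=\big(\sK(\Si)\ot\Bbbk[\Bun_G(\Si)]\big)_{\Mod(\Si)}.
\]

\subsection{Theorem}
{\em There is a finitely presented group $G$ with $H_3(\sB_G(\Q))\ne0$. For every prime $p$ there is a finite group $G$ with $H_3(\sB_G(\F_p))\ne0$.}

\begin{proof}
{\em Step 1: Reduction to a homomorphism}.
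Every graph $\ga_\si$ has a least and a greatest vertex, and at most four vertices. If there are four, all are trivalent, and the two middle ones must be adjacent. So the vertices are always totally ordered, and $\sK(\Si)=\sC(\Si)$. Hence $H_3(\sB_G(\Bbbk))$ is the sum of the groups $H_1(\oL(\Si)/\Ga_\rho;\Bbbk)$, where $\rho$ runs over the orbits of framed bundles and $\Ga_\rho\subset\Mod(\Si)$ is the stabilizer of $\rho$.

It suffices to find $\rho$ and a non-zero homomorphism $d:\Ga_\rho\to\Bbbk$ that kills the stabilizer of every $S\in\oL(\Si)$. Indeed, there is then a function $u$ on $\oL(\Si)$ with $u(\psi S)=u(S)+d(\psi)$. Its coboundary is an invariant cocycle. Since $\oL(\Si)$ is connected by Theorem \ref{spherical}, this cocycle is not the coboundary of an invariant function.

\medskip
{\em Step 2: An open book}.
For $\psi\in\Mod(\Si)$ let $M_\psi$ be the closed 3-manifold obtained from the mapping torus of $\psi$ by collapsing the circle through each point of $\p\Si$. Choose curves $a,b$ which fill $\Si$ and each bound a one-holed torus. The product of twists $T_aT_b^{-1}$ is pseudo-Anosov. By Thurston's hyperbolization and Dehn filling theorems \cite{Th}, the manifold $M=M_\varphi$ is hyperbolic for $\varphi=T_aT_b^{-1}(T_{\rm in}T_{\rm out})^r$ with $r$ large. Put $\pi=\pi_1(M)$.

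Let $\widehat\Si$ be $\Si$ with its boundary capped off. All four twisting curves are null-homologous in $\widehat\Si$. So the natural map $\pi_1\Si\to H_1(\widehat\Si)=\Z^4$ factors through $\pi$.

For $S\in\oL(\Si)$, both $S$ and $S'$ are connected, and each contains exactly one circle of $\p\Si$. The image of $\pi_1S$ in $\Z^4$ is generated by $w(S)\le3$ elements, and likewise for $S'$. Hence each of $\pi_1S$ and $\pi_1S'$ maps into the kernel of some surjection $\pi\to\Z^4\to\Z$.

\medskip
{\em Step 3: The homomorphism}.
Suppose we are given quotients $\pi\to G\to G'$ and a class $\omega\in H^3(G';\Bbbk)$ with the following properties:
\begin{enumerate}
\item[(a)] $\omega$ pulls back to a non-zero class on $M$;
\item[(b)] the images in $G'$ of any two commuting elements of $G$ generate a cyclic group;
\item[(c)] $\omega$ vanishes on the images of $\pi_1S$ and $\pi_1S'$, for every $S\in\oL(\Si)$.
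\end{enumerate}
Let $\rho$ be the bundle $\Si\subset M\to BG$, with any framing. For $\psi\in\Ga_\rho$ the maps $\rho$ and $\rho\psi$ are homotopic relative to the two base points. As $BG$ is aspherical, they are homotopic relative to $\p\Si$, uniquely up to homotopy. Such a homotopy defines a map $M_\psi\to BG$. Put $d(\psi)=\langle\omega,[M_\psi]\rangle$. Concatenation of homotopies shows that $d$ is a homomorphism. We have $\varphi\in\Ga_\rho$, and $d(\varphi)\ne0$ by (a).

Let $\psi\in\Ga_\rho$ preserve $S\in\oL(\Si)$. The frontier of $S$ sweeps out tori which cut $M_\psi$ into two parts $Y$ and $Y'$. The group $\pi_1Y$ is generated by $\pi_1S$, because the circles through the points of $\pin\Si$ have been collapsed. Likewise $\pi_1Y'$ is generated by $\pi_1S'$.

By (b), the fundamental group of each torus has cyclic image in $G'$. So a primitive class dies, and the map to $BG'$ extends over a solid torus. Use the same solid tori to close up $Y$ and $Y'$. Then $d(\psi)$ is the sum of the values of $\omega$ on the two resulting closed manifolds. Both values vanish by (c).

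\medskip
{\em Step 4: Choice of the groups}.
For $\Bbbk=\Q$ take $G=G'=\pi$, and let $\omega$ be the fundamental class. Abelian subgroups of $\pi$ are cyclic, which gives (b). Subgroups of infinite index have vanishing $H^3$, which gives (c).

For $\Bbbk=\F_p$ we use two facts about the profinite completion $\widehat\pi$ of the group of a closed hyperbolic 3-manifold. First, $\pi$ and its subgroups of finite index are good in the sense of Serre \cite{AFW}: their cohomology with finite coefficients agrees with that of their completions. In particular $\widehat\pi$ is torsion-free. Second, $\widehat\pi$ contains no $\Z_\ell^2$ for any prime $\ell$ \cite{WZ}. Hence its closed abelian subgroups are procyclic.

The mod $p$ fundamental class of $M$ vanishes on every connected cover of degree $p$. By goodness, it comes from a class $\omega$ on a finite quotient $G'$ which vanishes on the images of the finitely many subgroups of index $p$ in $\pi$. This gives (a), and Step 2 gives (c).

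Finally, suppose that no finite quotient $G$ over $G'$ satisfied (b). An inverse limit of non-empty finite sets is non-empty. So there would be two commuting elements of $\widehat\pi$ whose images generate a non-cyclic subgroup of $G'$, which is impossible.
\end{proof}

\begin{remark}
The analogue of the First Main Theorem for cobordisms with framed $G$-bundles fails for the same groups. In the corresponding spectral sequence \eqref{ss} our class lies in $E^2_{3,0}$. The only possible target of a differential is $E^2_{1,1}$, which is zero because a factorization with one factor has no automorphisms.
\end{remark}

\appendix
\section{A K\"ahler metric on $X$}\label{app}

We recall the standard argument. The coarse space $\overline M_{g,m+n}$ of $X$ embeds in a projective space $\mathbb P$, with Fubini--Study form $\eta$. Cover $X$ by the images of finitely many relatively compact charts $U_a$. On each choose an invariant strictly plurisubharmonic function $\rho_a$ with values in $[0,1]$.

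Choose smooth functions $\chi_a:\mathbb P\to[-4,0]$ such that $\chi_a=-4$ near the boundary of the image of $U_a$, and such that the sets $U_a\cap\{\chi_a=0\}$ still cover $X$. Let $\phi$ be a regularized maximum of the functions $\rho_a+\chi_a$, with small smoothing parameter \cite[Ch.~I, \S5]{Dem}. Near the boundary of $U_a$ the $a$-th function does not contribute, so $\phi$ is smooth on $X$.

Take $C$ with $i\p\bar\p\chi_a\ge-C\eta$ for all $a$. The regularized maximum is convex, and its partial derivatives are non-negative with sum one. Hence $C\eta+i\p\bar\p\phi$ is bounded below by a convex combination of the forms $i\p\bar\p\rho_a$. It is therefore a K\"ahler form.

\end{document}
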